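\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\Pf}{Pf}
\renewcommand{\emptyset}{\varnothing}

\title{Circle graphs and regular transverse matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The transverse matroids of a circle graph are cographic. We prove the converse for prime graphs, with exactly two exceptions up to local equivalence, and show that ``cographic'' may be weakened to ``regular''. This determines all graphs whose transverse matroids are regular. We also show that a triangle-free graph is a circle graph as soon as each of its single local complements has a principally unimodular signing.
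\end{abstract}

\section{Introduction}

Let $G$ be a simple graph. A \emph{chord diagram} of $G$ represents the vertices by chords of a circle, with distinct ends, so that two chords cross exactly when their vertices are adjacent. If $G$ has a chord diagram, it is a \emph{circle graph}.

The \emph{local complement} $G*v$ is obtained by complementing the subgraph induced on the neighborhood $N(v)$. Two graphs are \emph{locally equivalent} if, up to isomorphism, a sequence of local complementations turns one into the other. The induced subgraphs of the graphs locally equivalent to $G$ are the \emph{vertex-minors} of $G$. We write $W_n$ for the wheel with $n$ spokes, and $BW_3$ for a hexagon together with a vertex adjacent to three alternate vertices of the hexagon. The class of circle graphs is closed under vertex-minors, and Bouchet found its obstructions.

\begin{theorem}[\cite{Bco}]\label{bouchet}
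Up to local equivalence, the vertex-minor-minimal graphs that are not circle graphs are $W_5$, $BW_3$ and $W_7$.
\end{theorem}

If $A$ is the adjacency matrix of $G$, the \emph{isotropic matroid} $M[IAS(G)]$ is the binary matroid represented by $\begin{pmatrix} I & A & I+A\end{pmatrix}$ \cite{T}. Each vertex $v$ indexes one column in each block, and these three elements are called $\phi(v)$, $\chi(v)$ and $\psi(v)$. A \emph{transversal} contains exactly one of the three for each $v$, and a \emph{subtransversal} at most one. The restrictions of $M[IAS(G)]$ to transversals are the \emph{transverse matroids} of $G$. The following fact goes back to Jaeger \cite{J} and Bouchet \cite{Bi2}; a proof in this form is given in \cite[Section 4]{BT2}.

\begin{theorem}\label{jaeger}
All transverse matroids of a circle graph are cographic.
\end{theorem}

Brijder and Traldi \cite[Theorem 10]{BT2} made this into a characterization by adding two conditions on the small circuits of all vertex-minors with at most eight vertices. They showed that these conditions can be omitted for graphs locally equivalent to bipartite graphs \cite[Theorem 11]{BT2}, and remarked that they had found no general characterization using only broad matroid properties such as being cographic. A later version \cite[Theorem 42]{BT3} uses a bound on vertical connectivity instead. Their characterizations by representability and total unimodularity \cite{BT4,BT5} require one matrix that represents all the transverse matroids simultaneously.

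Our main result is the exact converse of Theorem~\ref{jaeger}. To state it, recall that a \emph{split} of $G$ is a partition $(V_1,V_2)$ of $V(G)$, with $|V_1|,|V_2|\geq 2$, for which there are sets $P_i\subseteq V_i$ such that the edges between $V_1$ and $V_2$ are precisely the pairs in $P_1\times P_2$. A graph with no split is \emph{prime}; locally equivalent graphs have the same splits \cite{Bec}. If $m_1\in P_1$ and $m_2\in P_2$, then $G$ is a \emph{1-join} of its induced subgraphs $G[V_1\cup\{m_2\}]$ and $G[V_2\cup\{m_1\}]$. As usual, $F_7^*$ denotes the dual of the Fano matroid.

\begin{theorem}\label{main}
The following properties of a simple graph $G$ are equivalent.
\begin{enumerate}
\item All transverse matroids of $G$ are cographic.
\item All transverse matroids of $G$ are regular.
\item No transverse matroid of $G$ of nullity $3$ has an $F_7^*$ minor.
\item Neither $BW_3$ nor $W_6$ is a vertex-minor of $G$.
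\item $G$ can be built by disjoint unions and 1-joins from circle graphs and graphs locally equivalent to $W_5$ or $W_7$.
\end{enumerate}
\end{theorem}

The number 3 cannot be lowered, as binary matroids of nullity at most 2 are cographic. Circle graphs are closed under disjoint unions and 1-joins \cite{Bec}, so characterizing them is a question about prime graphs. There the extra conditions of \cite{BT2,BT3}, and the simultaneity required in \cite{BT4,BT5}, serve only to exclude two local equivalence classes.

\begin{corollary}\label{prime}
Let $G$ be a prime graph that is not locally equivalent to $W_5$ or $W_7$; for instance, any prime graph with at least nine vertices. Then $G$ is a circle graph if and only if all its transverse matroids are regular.
\end{corollary}

There is also a version that applies to every graph and mentions no exception.

\begin{corollary}\label{broad}
A simple graph is a circle graph if and only if it is a proper induced subgraph of a prime graph whose transverse matroids are all regular.
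\end{corollary}

The closest earlier structure theorem is due to Geelen \cite{G}, who decomposed the graphs with no $W_5$ vertex-minor by means of a splitter theorem for prime graphs. We follow the same method. The class in Theorem~\ref{main} contains $W_5$, and the main new point is that every larger prime graph with a $W_5$ vertex-minor has a nonregular transverse matroid. Our proof of Theorem~\ref{main} does not use Geelen's theorem, and its calculations are all done by hand.

Our second result concerns another kind of regularity. A \emph{PU signing} of a graph is a real skew-symmetric matrix, obtained by changing signs in the adjacency matrix, whose principal minors are all $0$ or $1$. Bouchet showed that $G$ is a circle graph if and only if every graph locally equivalent to $G$ has a PU signing \cite{Bu,G}. In the formulation of \cite[Theorem 13]{BT2}, every tight 2-matroid obtained from $M[IAS(G)]$ by deleting a transversal must be t-regular. The number of such transversals can be exponential in $|V(G)|$, even for bipartite graphs. When there are no triangles, $|V(G)|$ of them suffice.

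\begin{theorem}\label{trianglefree}
A triangle-free graph $G$ is a circle graph if and only if $G*v$ has a PU signing for every vertex $v$.
\end{theorem}

The transversal corresponding to $G*v$ takes $\phi$ at $v$, $\chi$ on $N(v)$ and $\psi$ elsewhere. We do not know whether a similar statement holds for graphs with triangles.

Section~\ref{sec:minors} contains general facts about transverse matroids. Section~\ref{sec:wheels} treats the prime extensions of $W_5$ and $W_7$, and Theorem~\ref{main} and its corollaries are deduced in Section~\ref{sec:char}. Theorem~\ref{trianglefree} is proved in Section~\ref{sec:tf}, which can be read independently.

\section{Transverse matroids and vertex-minors}\label{sec:minors}

In this section we describe transverse matroids by their cycle spaces. We refer to \cite{O} for standard matroid theory.

\subsection{Isotropic systems}

Let $\K=\{0,\phi,\chi,\psi\}$ be a 2-dimensional space over $GF(2)$. Put $\langle s,t\rangle=1$ if $s$ and $t$ are distinct and nonzero, and $\langle s,t\rangle=0$ otherwise. Summing over coordinates gives a nondegenerate alternating form on $\K^V$. The \emph{weight} of a vector is the size of its support. We identify vectors with subtransversals, and write $a\leq S$ if $a(v)\in\{0,S(v)\}$ for all $v$.

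An \emph{isotropic system} is a subspace $L\subseteq\K^V$ with $L=L^\perp$. Isomorphisms of isotropic systems relabel $V$ and permute $\{\phi,\chi,\psi\}$ separately in each coordinate. For $v\in V$ and $0\neq t\in\K$, \emph{contracting} $t$ at $v$ gives
\[
L|^v_t=\{a|_{V-v} : a\in L,\ a(v)\in\{0,t\}\}.
\]
A \emph{minor} of $L$ is the result of a sequence of contractions. For a transversal $T$, let $M(T)$ be the binary matroid on $V$ whose cycles are the supports of the vectors $a\in L$ with $a\leq T$. A subtransversal $S$ is \emph{independent} if no nonzero $a\in L$ has $a\leq S$.

For a vertex $v$ of a graph $G$, let $x_v$ be the vector with entry $\chi$ at $v$, entry $\phi$ on $N(v)$, and zeros elsewhere. Let $x_X=\sum_{v\in X}x_v$ and $L(G)=\{x_X : X\subseteq V(G)\}$. Note that $x_X(v)\in\{\chi,\psi\}$ exactly when $v\in X$. The vectors $x_X$ are the subtransversals whose columns in $\begin{pmatrix} I & A & I+A\end{pmatrix}$ sum to zero. Hence the matroids $M(T)$ of $L(G)$ are the transverse matroids of $G$.

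\begin{theorem}[\cite{Bi1,Bi2}]\label{iso}
The spaces $L(G)$ are isotropic systems, and so are all minors of isotropic systems. Moreover:
\begin{enumerate}
\item $L(G)\cong L(H)$ if and only if $G$ and $H$ are locally equivalent.
\item Up to isomorphism, the minors of $L(G)$ are the systems $L(H)$ with $H$ a vertex-minor of $G$.
\item If $\Phi$ is an independent transversal of $L$, then some isomorphism from $L$ to a system $L(H)$ takes $\Phi$ to the all-$\phi$ transversal.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{one}
Let $L\subseteq \K^V$ be an isotropic system, $v\in V$ and $S\in\K^{V-v}$. Then the set $\{a(v): a\in L,\ a|_{V-v}\leq S\}$ has at most one nonzero element. In particular, every independent subtransversal extends to an independent transversal.
\end{lemma}

\begin{proof}
Two such vectors $a,b$ satisfy $\langle a(v),b(v)\rangle=\langle a,b\rangle=0$. If $S$ is independent, it stays independent when we extend it at $v$ by an element outside the displayed set.
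\end{proof}

\subsection{Minors and 1-joins}

\begin{lemma}\label{minors}
Let $G$ be a simple graph.
\begin{enumerate}
\item Every minor of a transverse matroid of $G$ is a transverse matroid of a vertex-minor of $G$.
\item Every transverse matroid of a vertex-minor of $G$ is a minor of a transverse matroid of $G$ with the same nullity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=T|_{V-v}$. The matroid of $S$ in $L(G)|^v_{T(v)}$ is $M(T)/v$. If $t$ lies outside the set of Lemma~\ref{one}, the matroid of $S$ in $L(G)|^v_t$ is $M(T)-v$. This proves part 1.

For part 2 we may assume that the vertex-minor is an induced subgraph $G[U]$. Extend the given transversal by $\phi$ outside $U$. The cycles of the extension have the form $x_X$ with $X\subseteq U$, and restriction to $U$ maps them bijectively onto the cycles of the given matroid.
\end{proof}

The next fact is noted in \cite[Section 8]{BT2}. We include a short proof.

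\begin{lemma}\label{sporadic}
All transverse matroids of $W_5$ and $W_7$ are cographic.
\end{lemma}

\begin{proof}
A binary matroid that is not cographic has one of $F_7$, $F_7^*$, $M(K_{3,3})$, $M(K_5)$ as a minor \cite{Tu}. These have 7, 7, 9 and 10 elements. By Lemma~\ref{minors}, a counterexample would therefore give a 7-vertex vertex-minor of $W_7$ with a transverse matroid that is not cographic. This contradicts Theorems~\ref{bouchet} and~\ref{jaeger}.
\end{proof}

\begin{lemma}\label{join}
Let $G$ be the disjoint union or a 1-join of $G_1$ and $G_2$. If all transverse matroids of $G_1$ and $G_2$ are cographic, then so are those of $G$.
\end{lemma}

\begin{proof}
The transverse matroids of a disjoint union are direct sums. For a 1-join, use the notation of the introduction, with $G_1=G[V_1\cup\{m_2\}]$ and $G_2=G[V_2\cup\{m_1\}]$. Let $t\mapsto\bar t$ be the automorphism of $\K$ that exchanges $\phi$ and $\chi$. Then
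\[
L(G)=\{(a_1,a_2): (a_1,t)\in L(G_1)\text{ and }(a_2,\bar t\,)\in L(G_2)\text{ for some }t\in\K\},
\]
the vector $x_X$ corresponding to $t=|X\cap P_1|\,\phi+|X\cap P_2|\,\chi$.

Let $T$ be a transversal of $G$. By Lemma~\ref{one} there is a nonzero $t_i$ such that $t\in\{0,t_i\}$ whenever $(a,t)\in L(G_i)$ and $a\leq T|_{V_i}$. Let $M_i$ be the matroid of the transversal $(T|_{V_i},t_i)$ of $G_i$. If $t_2\neq\bar t_1$, then $M(T)=(M_1-m_2)\oplus(M_2-m_1)$. If $t_2=\bar t_1$, then $M(T)$ is the 2-sum of $M_1$ and $M_2$ along $m_2$ and $m_1$, or a direct sum of minors of $M_1$ and $M_2$ if one of these two elements is a loop or coloop. In every case $M(T)$ is cographic.
\end{proof}

\subsection{The dual Fano matroid}

A binary matroid on seven elements is $F_7^*$ exactly when its cycle space is the row space of a $3\times7$ matrix with distinct nonzero columns. Call a 7-vertex graph a \emph{Fano graph} if it has a stable set $\{a,b,c\}$ such that the neighborhoods in $\{a,b,c\}$ of the other four vertices $p,q,r,h$ are
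\[
\{b,c\},\quad\{a,c\},\quad\{a,b\},\quad\{a,b,c\},
\]
respectively. The edges among $p,q,r,h$ are arbitrary. Both $BW_3$ and $W_6$ are Fano graphs.

\begin{lemma}\label{seven}
Every Fano graph has $F_7^*$ as a transverse matroid. Conversely, a 7-vertex graph that has $F_7^*$ as a transverse matroid is locally equivalent to $BW_3$ or $W_6$.
\end{lemma}

\begin{proof}
In a Fano graph, take $\chi$ on $\{a,b,c\}$ and $\phi$ elsewhere. The cycle space has basis $x_a,x_b,x_c$, so the matroid is $F_7^*$.

Conversely, suppose $M(T)\cong F_7^*$. Extend a basis of $M(T)$ to an independent transversal. By Theorem~\ref{iso} we may assume that this is the all-$\phi$ transversal. If $v$ is one of the three vertices outside the basis, then $T(v)\neq\phi$, and the fundamental circuit of $v$ has no other entry outside $\{0,\phi\}$. This circuit is therefore $x_v$. It follows that the graph is a Fano graph.

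Local complementation at $a$ reverses the adjacencies $qr$, $hq$, $hr$ and no others, and similarly for $b$ and $c$. So we may make $\{p,q,r\}$ stable. We are left with one of four graphs $G_k$, where $k$ is the number of neighbors of $h$ in $\{p,q,r\}$. Here $G_0=BW_3$ and $G_3=W_6$.

It remains to show that $G_1$, $G_2$ and $G_3$ are locally equivalent. If $uv$ is an edge in no triangle, then up to isomorphism the \emph{pivot} $G*u*v*u$ reverses the adjacencies between $N(u)-v$ and $N(v)-u$. Start from $G_1$, with the edge $hp$. Pivoting on $ah$ and then locally complementing at $b$ and $c$ gives $G_3$. Pivoting on $aq$ and then locally complementing at $b$ gives $G_2$, with $r$ in the role of $h$.
\end{proof}

\section{Prime extensions of $W_5$ and $W_7$}\label{sec:wheels}

We now show that a prime graph with $W_5$ or $W_7$ as a proper vertex-minor has a vertex-minor of the kind described in Lemma~\ref{seven}.

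We will use the fact that nonzero vectors of $L(W_5)$ and $L(W_7)$ have weight at least 4. Indeed, the weight of $a+b$ has the parity of $\langle a,b\rangle$ plus the weights of $a$ and $b$. All degrees in these wheels are odd, so all weights are even. A vector of weight 2 would require a pendant vertex or a pair of twins, and there are none.

\subsection{Reduction to one new vertex}

\begin{definition}
Let $L\subseteq\K^U$ be an isotropic system, $s\in\K^U$ and $z\notin U$. The \emph{extension} $L[s]$ is the isotropic system on $U\cup\{z\}$ spanned by $(s,\chi)$ and the vectors $(a,\langle a,s\rangle\phi)$ with $a\in L$. We call $s$ \emph{deep} if the coset $s+L$ has no vector of weight at most 1.
\end{definition}

Suppose an isotropic system $L'$ satisfies $L'|^z_\phi=L$ and contains $(s,\chi)$ or $(s,\psi)$. Orthogonality then shows that $L'=L[s]$, up to exchanging $\chi$ and $\psi$ at $z$. In particular, the isomorphism type of $L[s]$ depends only on $s+L$. If $L=L(H)$, and $s$ equals $\phi$ on a set $S$ and $0$ elsewhere, then $L[s]$ is the system of the graph obtained from $H$ by adding a vertex $z$ with neighborhood $S$.

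The following is a special case of the splitter theorem of Bouchet and Geelen \cite{G}. The hypothesis on weights allows a short direct proof.

\begin{proposition}\label{splitter}
Let $H$ be a nonempty graph such that every nonzero vector of $L(H)$ has weight at least $4$. If $H$ is a proper vertex-minor of a prime graph $G$, then $L(G)$ has a minor isomorphic to $L(H)[s]$ for some deep $s$.
\end{proposition}

\begin{proof}
We may assume that $H=G[U]$. Let $R=V(G)-U$. If $x_r|_U$ is deep for some $r\in R$, then $G[U\cup\{r\}]$ provides the required minor. So assume that for each $r\in R$ there is a set $X_r\subseteq U$ such that the vector $y_r=x_r+x_{X_r}$ restricts on $U$ to a vector $s_r$ of weight at most 1. Note that $X_r$ lies in the support of $s_r$. Also $y_r(r)\in\{\chi,\psi\}$, while $y_r(r')\in\{0,\phi\}$ for $r'\in R-r$. As $\langle y_r,y_{r'}\rangle=0$, we have $y_r(r')=y_{r'}(r)$ whenever $\langle s_r,s_{r'}\rangle=0$.

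Form an auxiliary graph on $R$ by joining $r$ and $r'$ if $y_r(r')\neq0$ or $y_{r'}(r)\neq0$, and let $Q$ be one of its components. Suppose there is a $u\in U$ such that $s_r$ vanishes outside $u$ for all $r\in Q$. Then for each $r\in Q$, either $x_r$ or $x_r+x_u$ vanishes outside $Q\cup\{u\}$. So outside $Q\cup\{u\}$, the vertex $r$ has either no neighbors or the same neighbors as $u$. This gives a split of $G$, a contradiction.

Hence the auxiliary graph has a path $r_0,\dots,r_k$ such that $s_{r_0}$ and $s_{r_k}$ are nonzero and have different supports. Take a shortest such path, delete the other vertices of $R$ from $G$, and write $y_i,s_i$ for $y_{r_i},s_{r_i}$. Then $s_i=0$ for $0<i<k$. Moreover $y_i(r_j)=\phi$ if $|i-j|=1$, and $y_i(r_j)=0$ if $|i-j|>1$. The vector $y=y_0+\dots+y_k$ has an entry in $\{\chi,\psi\}$ at every $r_i$. Let $L'$ be the minor obtained by contracting $y(r_i)$ at $r_i$ for $1\leq i\leq k$, and let $L_0=L'|^{r_0}_\phi$. As $L'$ contains $(s_0+s_k,\,y(r_0))$, we have $L'\cong L_0[s_0+s_k]$.

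To identify $L_0$, take $X\subseteq U$, and put $a=x_X|_U\in L(H)$ and $\varepsilon=\langle a,s_k\rangle$. We have $x_X(r_i)=\langle a,s_i\rangle\phi$ for all $i$. Consider
\[
b=x_X+\varepsilon\sum_{i\text{ odd}}y_i .
\]
Then $b(r_0)\in\{0,\phi\}$. For $1\leq i\leq k$, the entry $b(r_i)$ is $0$ if $i$ is even and $\varepsilon\, y(r_i)$ if $i$ is odd. Therefore $b|_U\in L_0$. Now $b|_U=a$ if $k$ is even, and $b|_U=a+\langle a,s_k\rangle s_k$ if $k$ is odd. In either case the map $a\mapsto b|_U$ applies an automorphism of $\K$ in a single coordinate. By dimension, it is an isomorphism from $L(H)$ onto $L_0$.

Thus $L'\cong L(H)[s]$ for a vector $s$ of weight 2. Such a vector is deep, because $L(H)$ has no nonzero vector of weight at most 3.
\end{proof}

\subsection{Extensions of $W_5$}

The system $L(W_5)$ is the hexacode, and the next proof begins with the familiar count of its cosets.

\begin{proposition}\label{w5}
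If $s$ is deep for $L=L(W_5)$, then $F_7^*$ is a transverse matroid of $L[s]$.
\end{proposition}

\begin{proof}
There are 64 cosets of $L$, and the vectors of weight at most 1 occupy 19 of them. The 135 vectors of weight 2 lie in the other 45, and two of them in the same coset have disjoint supports. So $s+L$ contains exactly three vectors $s_1,s_2,s_3$ of weight 2, and their supports $P_1,P_2,P_3$ partition the six vertices.

Consider the eight sets $Y$ that contain one vertex from each $P_i$. The 64 vectors supported in $Y$ lie in different cosets, so exactly one of them, say $c_Y$, lies in $s+L$. It is not one of the $s_i$, so its support is $Y$. If $u\in Y\cap P_i$, then $c_Y(u)\neq s_i(u)$, as otherwise $c_Y+s_i$ would be a vector of weight 3 in $L$. For the same reason, if $|Y\cap Y'|=2$ then $c_Y$ and $c_{Y'}$ differ at both vertices of $Y\cap Y'$.

Suppose $Y\cap Y''=\{u\}$, with $u\in P_i$. Choose $Y'$ containing $u$ and meeting each of $Y$ and $Y''$ in two vertices. Then $c_Y(u)$ and $c_{Y''}(u)$ both differ from the three distinct elements $0$, $s_i(u)$, $c_{Y'}(u)$. Hence $c_Y(u)=c_{Y''}(u)$.

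Now choose four of the eight sets that meet pairwise in one vertex, and let $c_1,\dots,c_4$ be their vectors. Each vertex lies in exactly two of these sets, so there is a transversal $T$ with $c_j\leq T$ for all $j$. In particular the $c_j$ are pairwise orthogonal. We may take $s=c_1$. Then $L[s]$ contains $(c_1,\chi)$ and each $(c_1+c_j,0)$, and hence each $(c_j,\chi)$. The supports of $(c_1,\chi)$, $(c_2,\chi)$, $(c_3,\chi)$ are cycles of the matroid of the transversal $(T,\chi)$, and they form a $3\times7$ matrix with distinct nonzero columns.

These three cycles span the cycle space. Otherwise there would be a 3-dimensional space of cycles avoiding $z$. Its seven nonzero members would belong to $L$ and have total weight at least 28, whereas each of the six vertices lies in at most four of them.
\end{proof}

\subsection{Extensions of $W_7$}

\begin{proposition}\label{w7}
If $s$ is deep for $L=L(W_7)$, then $F_7^*$ is a transverse matroid of a minor of $L[s]$.
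\end{proposition}

\begin{proof}
Call the hub $h$, and label the rim by $\mathbb{Z}_7$ so that $j$ is adjacent to $j\pm3$. The coset $s+L$ is determined by its \emph{code} $(\eta;\,t_0t_1\dots t_6)$, where $\eta=\langle x_h,s\rangle$ and $t_j=\langle x_j,s\rangle$. Up to isomorphism, $L[s]$ is the system of the graph obtained from $W_7$ by adding a vertex $z$ whose neighborhood has this code as its incidence vector.

If $t_{j-1}t_jt_{j+1}=101$ for some $j$, then the stable set $\{j-1,j,j+1\}$ together with $j+3$, $j+4$, $z$ and $h$ induces a Fano graph, and Lemma~\ref{seven} applies. Up to rotation there are nine cyclic words without $101$: two constant words, five with one run of 1s, and two with two runs. This leaves 18 codes. Seven of them are not deep, namely
\begin{gather*}
(0;0000000),\quad(1;0000000),\quad(0;1111111),\quad(1;1111111),\\
(0;1000000),\quad(1;0001100),\quad(1;1001100).
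\end{gather*}
These are the codes of the zero vector, the three vectors with support $\{h\}$, and the three with support $\{0\}$.

For the other eleven we use an automorphism. Let $\theta$ move the entry at $j$ to $2j$, apply $\phi\mapsto\psi\mapsto\chi\mapsto\phi$ on the rim, and apply $\phi\mapsto\chi\mapsto\psi\mapsto\phi$ at $h$. Then
\[
\theta(x_j)=x_h+x_{2j-1}+x_{2j+1}\qquad\text{and}\qquad\theta(x_h)=x_h+\sum_j x_j ,
\]
so $\theta(L)=L$. Hence $L[s]\cong L[\theta^{-1}s]$, and the code of $\theta^{-1}s$ is given by
\[
\eta'=\eta+\sum_j t_j,\qquad t'_j=\eta+t_{2j-1}+t_{2j+1}.
\]
The eleven codes are transformed as follows.
\[
\begin{array}{c@{\qquad\quad}c}
(0;0001100)\mapsto(0;0110011) & (1;1000000)\mapsto(0;1110011)\\
(0;1100001)\mapsto(1;0101101) & (1;1110011)\mapsto(0;1001100)\\
(1;1100001)\mapsto(0;1010010) & (0;0010010)\mapsto(0;0011110)\\
(0;0011110)\mapsto(0;0101101) & (1;0010010)\mapsto(1;1100001)\\
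(1;0011110)\mapsto(1;1010010) & \\
(0;1110011)\mapsto(1;0110011) & \\
(0;1001100)\mapsto(1;0111111) &
\end{array}
\]
Each image in the left column contains $101$ cyclically. Each image in the right column is one of the codes treated in the left column.
\end{proof}

\section{Circle graph characterizations}\label{sec:char}

\begin{proof}[Proof of Theorem~\ref{main}]
Cographic matroids are regular and regular matroids have no $F_7^*$ minor, so $1\Rightarrow2\Rightarrow3$. Both $BW_3$ and $W_6$ have $F_7^*$ as a transverse matroid, so part 2 of Lemma~\ref{minors} gives $3\Rightarrow4$. Theorem~\ref{jaeger} and Lemmas~\ref{sporadic} and~\ref{join} give $5\Rightarrow1$.

We prove $4\Rightarrow5$ by induction on $|V(G)|$. Property 4 passes to induced subgraphs, so we may assume that $G$ is connected, prime and not a circle graph. By Theorem~\ref{bouchet}, $G$ has $W_5$ or $W_7$ as a vertex-minor. Suppose this vertex-minor is proper. By Propositions~\ref{splitter}, \ref{w5} and~\ref{w7}, some 7-vertex vertex-minor of $G$ has $F_7^*$ as a transverse matroid. By Lemma~\ref{seven}, this contradicts property 4. So $G$ is locally equivalent to $W_5$ or $W_7$.
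\end{proof}

Corollary~\ref{prime} follows at once. Also, splits can be found and circle graphs recognized in polynomial time \cite{C,Bec}, so one can decide in polynomial time whether all $3^{|V(G)|}$ transverse matroids of $G$ are regular.

\begin{proof}[Proof of Corollary~\ref{broad}]
A prime graph with regular transverse matroids is a circle graph or is locally equivalent to $W_5$ or $W_7$. In either case its proper induced subgraphs are circle graphs.

Conversely, take a diagram with $n\geq1$ chords. Add $6n$ short chords around the circle, forming an induced cycle $C$. Arrange that every third one encloses exactly one end of an old chord, each end being enclosed once, and that the others enclose none. Each old vertex then has two neighbors on $C$, at distance at least 3 along $C$, and different old vertices have no common neighbor on $C$.

Suppose the new circle graph has a split. As $C$ is prime, one side $Z$ contains at most one vertex of $C$. Any two vertices of $Z$ then have different nonempty neighborhoods in $C-Z$, which is impossible in a split. So the new graph is prime, and Theorem~\ref{jaeger} applies to it.
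\end{proof}

According to \cite[Theorem 11]{BT2}, a graph locally equivalent to a bipartite graph is a circle graph if its transverse matroids are cographic. Theorem~\ref{main} weakens this hypothesis.

\begin{corollary}
A graph that is locally equivalent to a bipartite graph is a circle graph if and only if its transverse matroids of nullity $3$ are regular.
\end{corollary}

Geelen \cite{G} proved that a prime graph with no $W_5$ vertex-minor is a circle graph or is locally equivalent to $BW_3$, $W_7$ or the cube; see also \cite{DK}. Our results extend this to the next wheel.

\begin{corollary}
A prime graph with no $W_6$ vertex-minor is a circle graph or is locally equivalent to $W_5$, $BW_3$, $W_7$ or the cube.
\end{corollary}

\begin{proof}
By Geelen's theorem it suffices to show that $W_5$ is not a proper vertex-minor. If it were, Propositions~\ref{splitter} and~\ref{w5} and Lemma~\ref{seven} would give a vertex-minor that contains $W_5$ and is locally equivalent to $BW_3$ or $W_6$. The first is excluded by Theorem~\ref{bouchet}, and the second by hypothesis.
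\end{proof}

\section{Triangle-free circle graphs}\label{sec:tf}

In this section we prove Theorem~\ref{trianglefree}. The proof does not use Theorem~\ref{bouchet}. It adapts Tutte's theory of bridges \cite{Tu}, in the spirit of Mighton's characterization of graphic matroids by the fundamental cocircuits of one basis \cite{M}. We need two known results. \emph{Switching} a vertex means multiplying its row and its column by $-1$.

\begin{theorem}[\cite{Bu}]\label{crossing}
Direct the chords of a chord diagram arbitrarily. The matrix of signed crossing numbers is then a PU signing of the corresponding circle graph.
\end{theorem}

\begin{theorem}[\cite{BCG}]\label{unique}
Any two PU signings of a connected prime graph differ by switchings and, possibly, negation of the whole matrix.
\end{theorem}

Throughout, $G$ is triangle-free, $v$ is a vertex, $N=N(v)$ and $N[v]=N\cup\{v\}$. The components of $G-N[v]$ are the \emph{bridges} of $v$. The \emph{attachments} of a bridge $B$ are its neighbors in $N$, and we put $G_B=G[N[v]\cup B]$. Two vertices of $N$ are \emph{$B$-equivalent} if they have the same neighbors in $B$. Two bridges $B,B'$ \emph{overlap} if the attachments of $B$ are not all $B'$-equivalent and those of $B'$ are not all $B$-equivalent. The \emph{overlap graph} of $v$ records this relation.

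\subsection{Gluing bridges}

In a chord diagram of $G$ the chords of $N$ are disjoint, and each bridge lies on one side of the chord $v$. The diagram \emph{respects} a linear order on $N$ if the chords of $N$ cross $v$ in that order, starting from one of its ends.

It is convenient to straighten one side of the circle into a line. The ends of the chords of $N$ become marked points, in the given order. The chords of a bridge $B$ on that side become intervals. Their union is an interval, the \emph{hull} of $B$, whose marked points are the attachments of $B$. In particular the attachments are consecutive in the order.

\begin{lemma}\label{glue}
Let $G$ be connected, and let $<$ be a linear order on $N$.
\begin{enumerate}
\item In any chord diagram of $G$, overlapping bridges lie on opposite sides of $v$.
\item If the overlap graph is bipartite and each $G_B$ has a diagram respecting $<$, then $G$ has a diagram respecting $<$.
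\end{enumerate}
\end{lemma}

\begin{proof}
Let $B,B'$ lie on the same side. If their hulls are disjoint, they do not overlap. Otherwise an interval of one, say $B$, contains an interval of the other. By connectivity, any interval of one bridge that contains an interval of another contains the whole hull of the other. So no interval of $B'$ contains one of $B$, and each interval of $B$ either contains the hull of $B'$ or misses it. The attachments of $B'$ are then $B$-equivalent. This proves part 1.

For part 2 it suffices to draw any family of pairwise non-overlapping bridges on one line. We use induction on the size of the family. Choose a member $B'$ whose attachment set is minimal under inclusion. Among members with this attachment set, choose it to divide the set into as many equivalence classes as possible.

We claim that the attachments of $B'$ are $B$-equivalent for every other member $B$. If not, then $B$ and $B'$ share an attachment, and the attachments of $B$ are $B'$-equivalent. So they are all attachments of $B'$, and by minimality the two attachment sets are equal. But then $B'$ gives one class and $B$ gives at least two, contrary to the choice of $B'$.

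Draw the other members by induction. Let $y,y'$ be consecutive attachments of $B'$. By the claim, an interval of another member $B$ with one end between $y$ and $y'$ has both ends there. By connectivity all of $B$ then lies there and has no attachment, which is impossible as $G$ is connected. Hence some open interval contains the attachments of $B'$, no other marked point, and no end of an interval already drawn. We draw $B'$ inside it.
\end{proof}

\subsection{The order defined by a signing}

Let $A$ be a PU signing of $G*v$, and write $\Pf(X)$ for the Pfaffian of its principal submatrix on $X$. Then $\Pf(X)$ is $0$ or $\pm1$ according as $(G*v)[X]$ has an even or odd number of perfect matchings.

The set $N[v]$ is a clique of $G*v$. For distinct $y,y'\in N$, put
\[
y<y'\quad\text{if}\quad A_{vy}A_{vy'}A_{yy'}=1 .
\]
This relation is unchanged by switching, and is reversed by negating $A$. We switch so that $A_{vy}=1$ for all $y\in N$. Then $\Pf(\{v,y,y',y''\})=\pm(A_{yy'}+A_{y'y''}+A_{y''y})$, which cannot be $\pm3$. So $<$ is a linear order, the \emph{order of $A$}. The signing and its order both restrict to any induced subgraph of $G$ containing $v$.

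\begin{lemma}\label{paths}
Suppose $y<w<y'$ in the order of $A$.
\begin{enumerate}
\item Every path from $y$ to $y'$ in $G$ meets $N[w]$.
\item If $y$ and $y'$ are $B$-equivalent attachments of a bridge $B$, then $w$ is $B$-equivalent to them.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A_{vy}=A_{vy'}=A_{wy'}=1$ and $A_{wy}=-1$.

Suppose a path from $y$ to $y'$ misses $N[w]$, and hence misses $v$. Cut it at its vertices in $N$. Some piece has its ends on opposite sides of $w$ in the order. After renaming and shortening, we may therefore assume that the path is induced and that its interior $Q$ is nonempty and disjoint from $N[v]$. In $G*v$ the set $C=Q\cup\{y,y'\}$ induces a cycle, and neither $v$ nor $w$ has a neighbor in $Q$.

If $|Q|$ is odd, then $\Pf(C\cup\{x\})=\pm(A_{xy}+\alpha A_{xy'})$ for $x\in\{v,w\}$, with the same $\alpha=\pm1$ for both. One of these two Pfaffians is $\pm2$. If $|Q|$ is even, then $\Pf(C)=0$, so
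\[
\Pf(C\cup\{v,w\})=\pm(A_{vy}A_{wy'}-A_{vy'}A_{wy})\Pf(Q)=\pm2 .
\]
These contradictions prove part 1.

In part 2, every neighbor of $y$ in $B$ is adjacent to $w$, by part 1. Suppose $w$ has a further neighbor in $B$. Let $Q$ be the vertex set of a shortest path $z_0,\dots,z_k$ in $B$ from $N(y)$ to $N(w)-N(y)$. The only edges between $Q$ and $\{y,y',w\}$ are $z_0y$, $z_0y'$, $z_0w$ and $z_kw$. As $\Pf(\{v,z_0,y,y'\})=0$, we have $A_{z_0y}=A_{z_0y'}$. So rows $y$ and $y'$ agree on $Q$ and have opposite entries at $w$.

If $|Q|$ is even, then $Q\cup\{y,w\}$ and $Q\cup\{y',w\}$ each have two perfect matchings in $G*v$, so both Pfaffians vanish. But they differ by $\pm2\Pf(Q)=\pm2$. If $|Q|$ is odd, subtract row and column $y'$ from row and column $y$, and expand along $y$. This gives
\[
\Pf(Q\cup\{y,y',w\})=\pm\Pf(Q\cup\{w\})\pm2\Pf(Q\cup\{y'\})=\pm2,
\]
because $Q\cup\{w\}$ induces an even cycle and $Q\cup\{y'\}$ a path of even order. Again both cases are impossible.
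\end{proof}

\begin{proposition}\label{respect}
If $G$ is a triangle-free circle graph and $A$ is any PU signing of $G*v$, then some chord diagram of $G$ respects the order of $A$.
\end{proposition}

\begin{proof}
We use induction on $|V(G)|$, and may assume that $G$ is connected and $|N|\geq3$. By part 1 of Lemma~\ref{glue} the overlap graph is bipartite. So unless $v$ has exactly one bridge $B$, part 2 of that lemma and the inductive hypothesis finish the proof.

By Lemma~\ref{paths}, the attachments of $B$ are consecutive in the order, and so is each equivalence class of attachments. Delete from $N$ all non-attachments, and all but one vertex from each class of attachments. If this removes anything, apply induction. Then restore the deleted attachments as parallel chords, and the non-attachments as short chords near the ends of $v$. We may therefore assume that the vertices of $N$ have distinct nonempty neighborhoods in $B$.

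Suppose $G$ has a split $(X,Y)$ with $v\in Y$. We claim that $|X\cap N|\leq1$. Otherwise the vertices of $X$ with neighbors in $Y$ are exactly those of $X\cap N$, so $B\subseteq Y$ or $B\subseteq X$. In the first case two vertices of $X\cap N$ are $B$-equivalent. In the second, the vertices of $Y-v$ lie in $N$ and have no neighbor in $B$. Both are excluded, which proves the claim.

Choose an edge $mm'$ with $m\in X$ and $m'\in Y$, taking $m\in N$ if $X$ meets $N$. By induction $G[Y\cup\{m\}]$ has a diagram respecting the order. Cut a diagram of $G[X\cup\{m'\}]$ at the ends of $m'$, and substitute the two resulting sequences of chord ends for the two ends of $m$. This is the usual composition of diagrams along a split. It gives a diagram of $G$ that respects the order.

Finally suppose that $G$, and hence $G*v$, is prime. Take any diagram $D$ of $G$. Reversing the sequence of ends on one side of $v$ gives a diagram of $G*v$. Direct its chords so that all those of $N$ start on the same side of $v$, and let $A'$ be the signing given by Theorem~\ref{crossing}. The entries $A'_{vy}$, for $y\in N$, are all equal, and $A'_{yy'}$ depends only on which of $y,y'$ crosses $v$ first in $D$. So $D$ respects the order of $A'$. By Theorem~\ref{unique}, the order of $A$ is the same or its reverse.
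\end{proof}

\subsection{Proof of Theorem~\ref{trianglefree}}

If $G$ is a circle graph then so is each $G*v$, and Theorem~\ref{crossing} provides the signings.

For the converse, let $G$ be a smallest counterexample. The hypothesis passes to induced subgraphs, so $G$ is connected and all its proper induced subgraphs are circle graphs. For each vertex $u$, let $<_u$ be the order on $N(u)$ given by a PU signing of $G*u$.

Paths and cycles are circle graphs, so some vertex has three neighbors. Let $v$ be the middle one in the order belonging to that vertex. By part 1 of Lemma~\ref{paths}, the other two lie in different bridges of $v$. So each $G_B$ is a proper induced subgraph of $G$, and by Proposition~\ref{respect} it has a diagram respecting $<_v$. As $G$ is not a circle graph, Lemma~\ref{glue} shows that the overlap graph of $v$ has an odd cycle $Z$.

The attachments of each bridge are consecutive in $<_v$, and overlapping bridges share an attachment. Choose a bridge $B_1$ on $Z$ whose last attachment $u$ is as early as possible. Then $u$ is also an attachment of the two neighbors $B_2,B_3$ of $B_1$ on $Z$. For $i\in\{1,2,3\}$ choose a neighbor $z_i\in B_i$ of $u$. Put $\varepsilon_i=0$ if $z_i<_u v$, and $\varepsilon_i=1$ otherwise.

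The bridges $B_1,B_2,B_3$ divide $Z$ into three paths. Consider the path from $B_i$ to $B_j$, and let $H$ be the subgraph of $G$ induced by $N[v]$ and the bridges on this path. It omits the third bridge, so it is a circle graph. By Proposition~\ref{respect}, applied now at $u$, some diagram of $H$ respects $<_u$. In this diagram $B_i$ and $B_j$ lie on the same side of $v$ if and only if $\varepsilon_i=\varepsilon_j$. By part 1 of Lemma~\ref{glue}, the length of the path is therefore congruent to $\varepsilon_i+\varepsilon_j$ modulo 2. Adding over the three paths shows that $Z$ has even length, a contradiction. \qed

\medskip

De Fraysseix \cite{F} proved that a binary matroid is planar if and only if its fundamental graph, with respect to any basis, is a circle graph. Fundamental graphs are bipartite, so we obtain the following.

\begin{corollary}
Let $G$ be a fundamental graph of a binary matroid $M$. Then $M$ is planar if and only if $G*v$ has a PU signing for every element $v$.
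\end{corollary}

A PU signing of $G$ itself exists exactly when $M$ is regular, so the local complementations cannot be omitted.

We close with a question. If a simple graph $G$ and all the graphs $G*v$ have PU signings, must $G$ be a circle graph? When $N(v)$ contains an edge, the chords of $N(v)$ end in different orders on the two sides of $v$, and a bridge may fit on only one side. The parity argument above does not cover that situation.

\end{document}
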